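# Post-Newtonian Fluxes from a Scalar Charge on an Inclined-Spherical Kerr Orbit, Uniformly up to Extremal Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post-Newtonian (PN) flux expansions for extreme-mass-ratio inspirals are formed at fixed black hole spin, and they fail as $\kappa=\sqrt{1-a^2/M^2}\to0$. We derive an expansion whose error is uniform on the closed range $0\le a\le M$. At every PN order, the failure is confined to the axisymmetric modes and to polygamma functions of $\omega/\kappa$. We give in closed form the correction that makes the 12PN scalar energy fluxes of Castillo et al. valid for every spin and inclination, and we show that the angular momentum fluxes need no correction. At extremality the horizon flux contains a 7.5PN term that is absent from the fixed-spin series, and the flux at infinity departs from that series at 9PN. We also obtain three towers of poles in $\kappa$ to all orders. For gravitational waves, the 12PN flux at infinity is already uniform, while the horizon flux acquires a new term at 11.5PN.

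## I. Introduction

Extreme-mass-ratio inspirals are among the principal targets of LISA. Their slow evolution is driven by radiation to infinity and into the horizon of a Kerr primary, and waveform models need these fluxes over the whole range of spin. At wide separation the fluxes can be found by PN-expanding the Mano–Suzuki–Takasugi (MST) solutions of the Teukolsky equation [4,5].

For inclined spherical orbits this has been carried to 12PN order, both for gravitational waves [2,3] and, by Castillo et al. [1], for a scalar charge. Later work adds eccentricity [6,7] and automates the expansions [8]. These series are formed at fixed spin. Castillo et al. noticed that their coefficients have poles in $\kappa$, traced the poles to gamma functions in the $m=0$ modes, and left the near-extremal expansion open. Their 12PN result requires $\kappa\gg p^{-3/2}$, where $p$ is the orbital radius, so it does not hold for an extremal hole at any separation.

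Several relevant ingredients are known. Casals and Zimmerman [9] built an MST formalism at exactly $\kappa=0$. A ratio of gamma functions governs the horizon response, both in Starobinsky's leading-order matching [10] and in the later near–far factorizations [11]. Low-frequency extremal responses are studied in [12], and polygamma functions accompanying $\log\kappa$ are familiar from PN self-force results [15]. We also borrow the monodromy interpretation of the MST parameter $\nu$ [14] and the idea of an analytic normal form for two merging singular points [13]. To our knowledge, no flux expansion that is uniform in spin has been given.

In this paper we construct one. The main step is to map a single hypergeometric equation onto the radial equation, by an operator that stays analytic when the frequency and $\kappa$ vanish together. The main result is Eq. (4.2), which extends the 12PN fluxes of [1] to all spins.

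As is usual in this subject, the sum over modes is truncated by PN power counting. We show that each omitted mode is uniformly of higher order, but we do not bound the infinite sum of omitted modes. The fixed-spin 12PN coefficients are taken from [1,2] and are not recomputed.

The paper proceeds as follows. Section II gives the orbital input, Sec. III derives the uniform expansion, and Sec. IV presents the results. Appendix A contains the explicit mode calculations, and Appendix B treats gravitational waves. We set $G=c=M=1$ and write $v=p^{-1/2}$ and $\sigma=1-x^2$, where $x$ is the inclination parameter of [1]. Error terms are uniform in $0\le a\le1$ and $|x|\le1$ unless stated otherwise, and $J$ denotes some fixed integer.

## II. Spherical Orbits in Kerr Spacetime

The orbit has $r=p$ and $\cos\theta=\sqrt\sigma\cos\chi$, with constants $\mathcal E,\mathcal L_z,\mathcal Q$ given in [2]. It radiates at $\omega=m\Omega_\varphi+k\Omega_\theta$, where $\Omega_\theta=v^3[1+O(v^3)]$. The modes $(m,k)$ and $(-m,-k)$ carry equal flux, so we take $\omega>0$. The orbit enters each mode through the time average

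$$\mathcal S=4\pi\left|\left\langle S_{\ell m}(\theta)\,e^{i\omega t-im\varphi}/u^t\right\rangle\right|^2, \tag{2.1}$$

where $S_{\ell m}$ is the unit-normalized spheroidal harmonic. The geodesic and the harmonics are analytic in $v$ and $a$, so $\omega$ and $\mathcal S$ have PN expansions that are uniform in spin.

We need explicit values only for $m=0$, which we denote $\mathcal S_{\ell k}$. The geodesic equations give

$$\frac1{u^t}=\frac{p^2}{T_0}\left[1+\frac{\alpha_3\cos^2\theta}{1+\alpha_1\cos^2\chi}\right],\qquad \frac{dt}{d\chi}\propto\frac{1+\alpha_1\cos^2\chi}{\sqrt{1-\alpha_2\cos^2\chi}}. \tag{2.2}$$

Here, with $\Delta=p^2-2p+a^2$,

$$T_0=\frac{\mathcal E(p^2+a^2)^2-2ap\mathcal L_z}{\Delta}-a^2\mathcal E,\quad \alpha_1=\frac{a^2\mathcal E\sigma}{T_0},\quad \alpha_2=\frac{a^2(1-\mathcal E^2)\sigma^2}{\mathcal Q},\quad \alpha_3=\frac{a^2}{p^2}-\frac{a^2\mathcal E}{T_0}.$$

At leading order $\alpha_1\simeq\alpha_2\simeq a^2\sigma v^4$ and $\alpha_3\simeq2a^2v^6$. Integration gives $\Omega_\theta t=\chi+\tfrac12f\sin2\chi+O(v^8)\sin4\chi+O(v^{12})$, where

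$$f=\frac{\alpha_1+\frac12\alpha_2+\frac12\alpha_1\alpha_2+\frac38\alpha_2^2}{2+\alpha_1+\frac12\alpha_2}.$$

The Fourier coefficients of $\cos\chi$ in $t$ are then $\frac12(1+\frac f4-\frac{f^2}{16})$ at $k=1$ and $-\frac f8$ at $k=3$. That of $\cos^2\chi$ at $k=2$ is $\frac14+O(v^8)$. With $\beta=a^2\omega^2$ and $z=\cos\theta$, the harmonics are

$$\sqrt{4\pi}S_{00}\simeq\left(1-\tfrac\beta{18}\right)\left[1+\left(\tfrac\beta6+\tfrac{\beta^2}{135}\right)z^2+\tfrac{\beta^2}{120}z^4\right],\qquad \sqrt{4\pi}S_{10}\simeq\sqrt3\,z\left[1+\beta\left(\tfrac{z^2}{10}-\tfrac3{50}\right)\right].$$

It follows that

$$\begin{aligned}
\sqrt{\mathcal S_{11}}&=\frac{\sqrt{3\sigma}\,p^2}{2T_0}\left[1+\tfrac f4-\tfrac{f^2}{16}-\tfrac{3\beta}{50}+\tfrac{3\sigma}4\left(\alpha_3+\tfrac\beta{10}\right)+O(v^{10})\right],\\
\sqrt{\mathcal S_{02}}&=\frac{\sigma p^2}{4T_0}\left[\left(1-\tfrac\beta{18}\right)\left(\alpha_3+\tfrac\beta6\right)+\tfrac{\beta^2}{135}+\sigma\left(\tfrac{\alpha_3\beta}6+\tfrac{\beta^2}{120}\right)-\alpha_1\alpha_3+O(v^{14})\right],\\
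\mathcal S_{13}&=\tfrac{27}{1024}a^4\sigma^3v^8\,[1+O(v^2)].
\end{aligned}\tag{2.3}$$

In particular, $\mathcal S_{11}\simeq\frac34\sigma(1-3v^2)$ and $\mathcal S_{02}\simeq\frac49a^4\sigma^2v^{12}$.

Each extra factor $\cos^2\chi$ costs at least $v^4$, and for $\ell=0$ the first one costs $v^6$. Hence $\mathcal S_{\ell k}=O(v^{4(k-\ell)})$ for $k>\ell$, and $\mathcal S_{0k}=O(v^{4k+4})$. By reflection symmetry, $\mathcal S_{\ell k}$ vanishes when $\ell+k$ is odd.

## III. The Scalar Field

### A. Radial equation and fluxes

The scalar field has spin weight $s=0$. We also carry $s=-2$, for use in Appendix B. Define

$$y=r-1,\quad \Delta=y^2-\kappa^2,\quad \epsilon=2\omega,\quad \mu=\epsilon-am,\quad \tau=\mu/\kappa,\quad \eta=\epsilon-is,$$

and let $R$ be $\Delta^{s/2}$ times Teukolsky's radial function. Since $(r^2+a^2)\omega-am=\omega\Delta+\epsilon y+\mu$, the radial equation becomes

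$$(\Delta R')'+\left[\omega^2y^2+2\omega(\epsilon+is)y-\Lambda+\frac{2\eta\mu y+\mu^2+\eta^2\kappa^2}{\Delta}\right]R=0. \tag{3.1}$$

Here $\Lambda=\lambda-7\omega^2$, and $\lambda$ is the angular eigenvalue, equal to $\ell(\ell+1)$ at $a\omega=0$.

On a circle $|y|=y_0>1$, which encloses both horizons, nothing in (3.1) is singular at $\kappa=0$. The static solutions are single valued there, as shown below Eq. (3.8). The monodromy around the circle is therefore $e^{2\pi i\mathsf N}$, where $\mathsf N=O(\omega)$ is traceless and analytic in the parameters.

Every solution is then a Laurent series in $y$ with coefficients depending on $\log y$, and $\mathsf N$ acts as $\partial/\partial\log y$. Let $c_j(R)$ be the coefficient of $y^j$ at $\log y=0$. We define a basis $U_1,U_2$ by $(c_\ell,c_{-\ell-1})=(1,0)$ and $(0,1)$ respectively, and write

$$R^{\rm in}\propto U_1+XU_2,\qquad R^{\rm up}\propto U_2+YU_1,\qquad W=\Delta(U_2U_1'-U_1U_2').$$

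For $s=0$ the basis is real. The Wronskian of $R^{\rm in}$ and $R^{\rm up}$ is $-W(1-XY)$, and their currents $\operatorname{Im}(\bar R\Delta R')$ are $-W\operatorname{Im}X$ and $W\operatorname{Im}Y$. The energy flux of a mode is $\omega/4\pi$ times its outward current at infinity, or its inward current at the horizon.

We normalize both fluxes as $\mathcal F=3p^4\langle dE/dt\rangle/q^2$, so that $v^{2n}$ means $n$PN relative to the leading flux at infinity. The Green function of [1] then gives, for each mode,

$$\mathcal F_\infty=\frac{3p^4\omega\mathcal S}{W}\,\frac{\operatorname{Im}Y\,|U_1+XU_2|^2}{|1-XY|^2},\qquad \mathcal F_{\mathcal H}=\frac{3p^4\omega\mathcal S}{W}\,\frac{\operatorname{Im}X\,|U_2+YU_1|^2}{|1-XY|^2}, \tag{3.2}$$

evaluated at $y=p-1$. The angular momentum flux of the mode is $m/\omega$ times its energy flux.

### B. The basis and the upgoing solution

We call a quantity *regular* if it has an expansion in $v$ and $\log v$ to every order, with coefficients and remainders bounded uniformly in $a$ and $x$. All ingredients of (3.2) except $X$ are regular, as we now show.

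Rescaling $y\to y_1y$ preserves the form of (3.1), with coefficients

$$\omega^2y_1^2,\quad 2\omega(\epsilon+is)y_1,\quad \Lambda,\quad \eta\mu/y_1,\quad(\mu^2+\eta^2\kappa^2)/y_1^2,\quad\kappa^2/y_1^2 .$$

The basis of the rescaled equation is $e^{-\mathsf N\log y_1}(y_1^{-\ell}U_1,\,y_1^{\ell+1}U_2)$, and it is analytic in these coefficients.

First take $y_1=p-1$. As $v\to0$ the equation tends to Euler's equation. Thus $y^{-\ell}U_1$ and $y^{\ell+1}U_2$ at the particle are convergent series in $v$ and $v\log v$, with leading term 1.

Next take $y_1=1/\omega$ and $z=\omega y$. As $\omega\to0$ the equation tends to the flat-space one, whose solutions are single valued. Its upgoing solution $z^\ell e^{iz}U(\ell+1+s,2\ell+2,-2iz)$, with $U$ Tricomi's function, has a nonzero $z^{-\ell-1}$ coefficient. The exact upgoing solution is analytic in the six coefficients, since it is given by a convergent Volterra series along $z\to i\infty$, where it is recessive. Hence

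$$Y=\omega^{2\ell+1}\times(\text{convergent series in }\omega\text{ and }\omega\log\omega), \tag{3.3}$$

uniformly in $a$. The precession harmonics, which have $\omega\sim av^6$, cause no difficulty because $\log\omega$ always comes multiplied by $\omega$.

### C. The ingoing solution

#### 1. A hypergeometric model

Let $\nu=\ell+\delta$, with $\delta$ small and for now arbitrary, and consider

$$\Delta(\Delta F')'+VF=0,\qquad V=2\eta\mu y+\mu^2+\eta^2\kappa^2-\nu(\nu+1)\Delta. \tag{3.4}$$

Let $g_\nu=y^\nu[1+O(1/y)]$ be the Frobenius solution at infinity. Its coefficient of $y^{\nu-j}$ is a homogeneous polynomial of degree $j$ in $(\kappa,\mu)$, with at most a simple pole at $\delta=0$. The solution $g_{-\nu-1}$ has no pole.

For $\kappa>0$ and $\xi=(y-\kappa)/2\kappa$, the ingoing solution is

$$F=\frac{(2\kappa)^\nu\Gamma(\nu+1-i\tau)\Gamma(\nu+1-i\eta)}{\Gamma(2\nu+1)\Gamma(1-i\eta-i\tau)}\,\frac{(1+\xi)^{i(\eta-\tau)/2}}{\xi^{i(\eta+\tau)/2}}\,{}_2F_1(\nu+1-i\tau,-\nu-i\tau;1-i\eta-i\tau;-\xi). \tag{3.5}$$

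The connection formula at large $\xi$ gives

$$F=g_\nu+(2\kappa)^{2\nu+1}\frac{\Gamma(-2\nu-1)\Gamma(\nu+1-i\eta)\Gamma(\nu+1-i\tau)}{\Gamma(2\nu+1)\Gamma(-\nu-i\eta)\Gamma(-\nu-i\tau)}\,g_{-\nu-1}=g_\nu+\frac{\mathcal P}{2\delta}e^{2\delta H}g_{-\nu-1}.$$

In the second form we have shifted the gamma functions by integers and defined

$$\mathcal P=(-1)^s2^{2\ell+1}(\delta+i\epsilon)(\kappa\delta+i\mu)\frac{(1+\delta-i\epsilon)_{\ell-s}(1+\delta+i\epsilon)_{\ell+s}}{(1+2\delta)_{2\ell}(1+2\delta)_{2\ell+1}}\prod_{j=1}^\ell\left[(j+\delta)^2\kappa^2+\mu^2\right], \tag{3.6}$$

$$e^{2\delta H}=(2\kappa)^{2\delta}\frac{\Gamma(1+\delta-i\tau)\Gamma(1+\delta-i\epsilon)\Gamma(1-2\delta)}{\Gamma(1-\delta-i\tau)\Gamma(1-\delta-i\epsilon)\Gamma(1+2\delta)}. \tag{3.7}$$

Now write

$$F=\hat g+\mathcal P\,\frac{e^{2\delta H}-1}{2\delta}\,g_{-\nu-1},\qquad \hat g=g_\nu+\frac{\mathcal P}{2\delta}g_{-\nu-1}. \tag{3.8}$$

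For $\kappa>0$, both $F$ and the last term of $F$ are finite at $\delta=0$, so the residue of $\hat g$ vanishes. That residue is analytic in $\kappa$, so it also vanishes at $\kappa=0$. Thus $\hat g$ is analytic in all parameters.

Differentiating with respect to $\log y$ gives $\partial_{\log y}\hat g=\delta\hat g-\mathcal Pg_{-\nu-1}$. This vanishes at $\delta=\epsilon=0$, so the static solutions are single valued.

As $\kappa\to0$, the factor $(2\kappa)^{2\nu+1}\Gamma(\nu+1-i\tau)/\Gamma(-\nu-i\tau)$ tends to $(-2i\mu)^{2\nu+1}$. Then $F$ becomes a multiple of $y^{-\nu-1}e^{i\mu/y}U(\nu+1-i\eta,2\nu+2,-2i\mu/y)$, which is the ingoing solution of the extremal model. So (3.8) holds for $0\le\kappa\le1$.

#### 2. Mapping the model onto the radial equation

We seek an operator $\mathcal D=A+B\Delta\partial_y$, with $A$ and $B$ holomorphic in $|y|<y_0$, that sends solutions of (3.4) to solutions of (3.1). Substitution shows that this requires

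$$2A'+(\Delta B')'+wB=0,\qquad(\Delta A')'-2VB'-V'B+wA=0, \tag{3.9}$$

where $w=\omega^2y^2+2\omega(\epsilon+is)y+w_0$ and $w_0=\nu(\nu+1)-\Lambda$. We will show that there is a solution with $\delta=O(\omega^2)$ that is analytic in $\omega$ and $a$, including at $\omega=\kappa=0$.

Assign level $n$ to the Taylor coefficients $(A_n,B_{n-1})$, to the $y^{n-1}$ term of the first equation, and to the $y^n$ term of the second. The terms that preserve the level are $w_0$ at level 0 and

$$\begin{pmatrix}2n&n(n-1)+w_0\\ n(n+1)+w_0&2n\nu(\nu+1)\end{pmatrix},\qquad \det=n^2(2\nu+1)^2-(n^2+w_0)^2,$$

at level $n\ge1$. At $\delta=w_0=0$ only levels $0$ and $2\ell+1$ are singular, and the inverses at large $n$ are $O(n^{-2})$.

Use the norm $\sum_n(1+n)^2y_0^n(|A_n|+|B_{n-1}|)$ for the unknowns, and the same norm without $(1+n)^2$ for the equations. Terms containing $\kappa$ or $\mu$ lower the level and have norm $O(1/y_0)$. The nonconstant terms of $w$ raise the level and are small with $\omega y_0$.

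Fix $y_0$ large and take $\omega$ small. A Neumann series then determines every unknown, analytically in the parameters, in terms of $A_0$ and $b=B_{2\ell}$. What remains is the second of Eqs. (3.9) at orders $y^0$ and $y^{2\ell+1}$. We write this as $\mathsf M\,(A_0,b)^T=0$, with $\mathsf M$ an analytic $2\times2$ matrix.

*The case $\ell\ge1$ ($\ell\ge2$ if $s=-2$).* First regard $\Lambda,\kappa,\mu$ as independent parameters. At $\omega=0$ nothing raises the level, so $\mathsf M$ is triangular. If $\Lambda=(\ell+d)(\ell+d+1)$, its diagonal entries have simple zeros at $\delta=d$ and $\delta=-d$. By Weierstrass preparation, $\det\mathsf M$ is therefore a nonvanishing function times $(\delta-\delta_a)(\delta-\delta_b)$.

Each root gives a nonzero single-valued $\mathcal D$, so the monodromies of (3.1) and (3.4) share an eigenvalue. Hence $\delta_a^2=\delta_b^2=\delta_*^2$, where $\pm\delta_*$ are the eigenvalues of $\mathsf N$. The analytic functions $\delta_a+\delta_b$ and $(\delta_a-\delta_b)^2$ thus have zero product, and the second is not identically zero. It follows that

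$$\det\mathsf M=(\text{nonvanishing})\times(\delta^2-\delta_*^2). \tag{3.10}$$

For the physical parameters, $\ell+\delta_*$ is the MST renormalized angular momentum [14]. It is known [4,5] that $\delta_*=\nu_2\epsilon^2+O(\epsilon^3)$. With $\lambda_0=\ell(\ell+1)$,

$$\nu_2=-\frac{15\lambda_0-11}{2(2\ell+1)(4\lambda_0-3)}\ \ (s=0),\qquad \nu_2=-\frac{15\lambda_0^2+13\lambda_0+24}{2\lambda_0(2\ell+1)(4\lambda_0-3)}\ \ (s=-2).$$

These values are nonzero and independent of $a$. Since $\delta_*^2$ is analytic, they hold at $a=1$ as well, and $\delta_*$ itself is analytic.

For $s=0$, each raising step costs $\omega^2$ and gains at most two levels, so $\mathsf M_{10}=O(\omega^{2\ell+2})$. Every term that changes the level by an odd amount is $O(\omega)$, so $\mathsf M_{01}=O(\omega)$. For $s=-2$, each level gained costs at least $\omega$, so $\mathsf M_{10}=O(\omega^{2\ell+1})$. In both cases $\mathsf M_{01}\mathsf M_{10}=O(\omega^5)$.

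By (3.10), the simple zero of $\mathsf M_{00}$ then lies within $O(\omega^3)$ of one of $\pm\delta_*$. We choose that root as $\delta$. There

$$\partial_\delta\det\mathsf M=\mathsf M_{11}\,\partial_\delta\mathsf M_{00}+O(\omega^3),$$

while (3.10) shows that the left side is $\omega^2$ times a nonvanishing function. The same is therefore true of $\mathsf M_{11}$. So $A_0=1$, $b=-\mathsf M_{10}/\mathsf M_{11}$ is an analytic solution. It has $\mathcal D=1+O(\omega)$, and $\mathcal D=1+O(\omega^2)$ for $s=0$.

*The case $\ell=m=s=0$.* Put $\delta=\omega^2d$ and use $\lambda=-a^2\omega^2/3+O(\omega^4)$. To first order in $\omega^2$, Eqs. (3.9) give

$$A_2=-\tfrac16\omega^2A_0,\qquad B_2=-\tfrac16\omega^2b,\qquad 2A_1=-\omega^2\left(d+\tfrac{22}3\right)b,$$

$$\mathsf M=\omega^2\begin{pmatrix}d+\frac{22}3&-8\\4&d-\frac{22}3\end{pmatrix}+O(\omega^4).$$

The roots $d=\pm14/3$ are simple. The implicit function theorem gives an analytic solution with

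$$\delta=-\tfrac76\epsilon^2+O(\epsilon^4),\qquad \mathcal D=1+\tfrac13\Delta\partial_y+O(\omega^2). \tag{3.11}$$

#### 3. The horizon coefficient

Because $A$ and $B$ are holomorphic at the horizon, $\mathcal DF$ is ingoing. The solutions $\mathcal Dg_\nu$ and $\mathcal Dg_{-\nu-1}$ are eigenvectors of $\mathsf N$ with eigenvalues $\pm\delta$. Therefore

$$R^{\rm in}\propto\mathcal D\hat g+\mathcal P\,\frac{e^{2\delta H}-1}{2\delta}\,\mathcal Dg_{-\nu-1}\propto e^{-H\mathsf N}\mathcal D\hat g. \tag{3.12}$$

Everything in (3.12) except $H$ is analytic on the closed spin range, and $c_\ell(\mathcal D\hat g)=1$ at $\omega=0$. So $X$ is a regular function plus a series in $H$ whose coefficients all contain the factor $\mathcal P$.

Write $\mathsf NU_1=N_{11}U_1+N_{21}U_2$ and $\mathsf NU_2=N_{12}U_1-N_{11}U_2$. The second form of (3.12) then gives

$$dX/dH=-N_{21}+2N_{11}X+N_{12}X^2. \tag{3.13}$$

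### D. Sum over modes

Expanding (3.7) in $\delta$ shows that the only parts of $H$ that are not analytic are

$$h=\log\kappa+\psi(1-i\tau)\qquad\text{and}\qquad\psi^{(j)}(1-i\tau),\quad j\ge1.$$

We call these functions and their conjugates *thermal*, since for $m=0$ the combination $\pi(\epsilon+\tau)$ is the frequency divided by twice the Hawking temperature. At $\kappa=0$, $h=\log(-i\mu)$ and the others vanish.

Stirling's formula gives $|h|\le C+\frac12|\log(\kappa^2+\mu^2)|$. The remaining thermal functions are bounded. For $n\ge1$, the $n$th $\mu$-derivative of each is $O((\kappa^2+\mu^2)^{-n/2})$.

If $m\ne0$, then $\kappa^2+\mu^2\ge\frac12$ for small $\omega$. The Taylor series in $\epsilon$ are then uniform, and **every mode with $m\neq0$ is regular**.

If $m=0$, then $\mu=\epsilon\simeq2kv^3$. The flux is a series of terms $c\,v^n\kappa^j\Phi$, where $c$ is bounded apart from powers of $\log v$, and $\Phi$ is a product of thermal functions. We give such a term the *weight* $n+3j$, so that $\kappa$ counts like $\epsilon$. Let $[\,\cdot\,]_N$ denote the ordinary expansion through $v^N$ at fixed $\kappa>0$.

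A term of weight greater than $N$ differs from its expansion $[\,\cdot\,]_N$ by $O(v^{N+1}\log^Jv)$. To see this, let $i_0\le j$ be the least nonnegative integer with $n+3i_0>N$. The expansion keeps the powers $\tau^i$ in $\Phi$ with $i<i_0$. Up to logarithms of $v$, there are two cases.

- If $\kappa\ge\epsilon$, Taylor's remainder is $O(\kappa^j\tau^{i_0})$, which is $O(\epsilon^{i_0})$.
- If $\kappa<\epsilon$, the term $\kappa^j\Phi$ and each retained term $\kappa^{j-i}\epsilon^i$ are separately $O(\epsilon^j)$.

Re-expanding $\epsilon$ in $v$ costs only $O(v^{N+1})$, because each retained coefficient contains a positive power of $\kappa$. This proves the claim.

It remains to find where thermal terms begin. By (3.6), $\mathcal P$ has weight $6\ell+6$. Suppose $\mathcal S_{\ell k}=O(v^{n_S})$. Then (3.2) and (3.3) show that thermal terms have weight at least $12\ell+6+n_S$ in $\mathcal F_\infty$ and $10\ell+5+n_S$ in $\mathcal F_{\mathcal H}$.

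| $(\ell,k)$ | $(1,1)$ | $(0,2)$ | $(1,3)$ | $(2,2)$ | $(0,4)$ |
|---|---|---|---|---|---|
| $n_S$ | 0 | 12 | 8 | 0 | 20 |
| infinity | 18 | 18 | 26 | 30 | 26 |
| horizon | 15 | 17 | 23 | 25 | 25 |

All other $m=0$ modes begin later. The same formulas show that any mode omitted by the usual PN power counting is uniformly of higher order.

## IV. Results

### A. Structure

For each $m=0$ mode, let $\tilde{\mathcal F}_{\ell k}$ be any series of the type in Sec. III D that has the correct thermal terms through weight $N$. Its regular terms are immaterial. Section III then gives, for every $N$ and for either flux,

$$\mathcal F=[\mathcal F]_N+2\sum_{\ell,\,k>0}\left(\tilde{\mathcal F}_{\ell k}-[\tilde{\mathcal F}_{\ell k}]_N\right)+O(v^{N+1}\log^Jv). \tag{4.1}$$

Only finitely many modes are needed in the sum. All poles and divergent logarithms of $\kappa$ cancel between the two bracketed expansions, and their difference is evaluated at $\kappa=0$ as a limit.

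The $m=0$ modes carry no angular momentum. **The fixed-spin angular momentum fluxes are therefore uniformly valid at every PN order.**

### B. Scalar energy fluxes through 12PN

Take $N=24$, so that $[\mathcal F]_{24}$ is the result of [1]. By the table, only three modes contribute. For all $0\le a\le1$ and $|x|\le1$, at infinity and at the horizon,

$$\boxed{\ \mathcal F=[\mathcal F]_{24}+2\!\!\sum_{(\ell,k)=(0,2),(1,1),(1,3)}\!\!\left(\tilde{\mathcal F}_{\ell k}-[\tilde{\mathcal F}_{\ell k}]_{24}\right)+O(p^{-25/2}\log^Jp).\ } \tag{4.2}$$

Here $\tilde{\mathcal F}_{\ell k}$ is Eq. (3.2), evaluated with the sources (2.3) and the expressions below, which are derived in Appendix A. We use $\epsilon=2\omega=2k\Omega_\theta$, $y=p-1$, $\varrho=\omega^2y^2$, $u=1/y$ and $L=\log y$. With $\gamma$ Euler's constant,

$$H=\log2\kappa+\psi(1-i\epsilon/\kappa)+\psi(1-i\epsilon)+2\gamma,\qquad H_\infty=\log(-i\epsilon)+\psi(1-i\epsilon)+2\gamma .$$

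For the monopole,

$$\begin{aligned}
X&=i\epsilon(1+\kappa)-\tfrac{11}6\kappa\epsilon^2-\epsilon^2\left[2+\tfrac{11}3i\epsilon(1+\kappa)-2\epsilon^2\right](H-1)+\tfrac{11}3\epsilon^4(H-1)^2,\\
Y&=\tfrac i2\epsilon-\left(\epsilon^2+\tfrac{11}6i\epsilon^3\right)(H_\infty-1),\qquad W=1-\tfrac{11}3\epsilon^2,\\
U_1&=1-\tfrac\varrho6-2\varrho u+\tfrac{\varrho^2}{120}+\tfrac29\varrho^2u-\tfrac{\varrho^3}{5040}-\tfrac{22}3\varrho u^2L,\\
yU_2&=1-\tfrac\varrho2+\tfrac{\varrho^2}{24}-\tfrac29\varrho^2u-\tfrac{\varrho^3}{720}+\left(-4\varrho u+\tfrac23\varrho^2u+\tfrac{22}3\varrho u^2\right)L .
\end{aligned}\tag{4.3}$$

For the dipole,

$$\begin{aligned}
\delta&=-\tfrac{19}{30}\epsilon^2-\tfrac{63097}{189000}\epsilon^4,\qquad W=3+2\delta,\\
X&=\frac{2(\delta+i\epsilon)(\kappa\delta+i\epsilon)\left[(1+\delta)^2+\epsilon^2\right]\left[(1+\delta)^2\kappa^2+\epsilon^2\right]}{(1+\delta)^2(1+2\delta)^2(3+2\delta)}\,(H+\delta H^2),\\
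Y&=\tfrac i{24}\epsilon^3\left(1+\tfrac{178}{45}\epsilon^2\right)+\tfrac{19}{144}\epsilon^4-\left(\tfrac1{12}\epsilon^4+\tfrac{19}{360}i\epsilon^5\right)H_\infty,\\
U_1/y&=1-\tfrac\varrho{10}-\varrho u+\tfrac{\varrho^2}{280}+\tfrac7{90}\varrho^2u-\tfrac{\varrho^3}{15120}-\tfrac{38}{15}\varrho u^2L,\\
y^2U_2&=1+\tfrac\varrho2+2\varrho u-\tfrac{\varrho^2}8+\tfrac{\varrho^3}{144}-\tfrac{\varrho^4}{5760}-\tfrac{13}{300}\varrho^3u+\tfrac{98}{15}\varrho^2u^2-2\varrho u^3\\
&\quad+\left(\tfrac{38}{15}\varrho u^2-\tfrac43\varrho^2u+\tfrac{19}{15}\varrho^2u^2+\tfrac2{15}\varrho^3u\right)L .
\end{aligned}\tag{4.4}$$

### C. Near-extremal behavior

Let $\tau_k=2k\Omega_\theta/\kappa$ and $h_k=\log\kappa+\psi(1-i\tau_k)$, and define

$$\mathscr L_k=-\frac2\pi\operatorname{Im}h_k=\coth\pi\tau_k-\frac1{\pi\tau_k}.$$

The lowest thermal terms in (4.2) are

$$\mathcal F_{\mathcal H}\supset2\pi\sigma v^9(\kappa^2+4v^6)(1+2v^2)\,\mathscr L_1+\tfrac{256\pi}3\sigma^2v^{17}\mathscr L_2, \tag{4.5}$$

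$$\mathcal F_\infty\supset-\tfrac83\sigma v^{12}(\kappa^2+4v^6)\operatorname{Re}h_1-\tfrac{2048}3\sigma^2v^{18}\left(\operatorname{Re}h_2+\pi v\,\mathscr L_2\right). \tag{4.6}$$

The omitted terms have weight at least 18 and 20, respectively.

At $\kappa=0$ we have $\mathscr L_k=1$ and $\operatorname{Re}h_k=\log(2k\Omega_\theta)$. The horizon flux of an exactly extremal hole is therefore

$$\mathcal F_{\mathcal H}\big|_{a=1}=\lim_{\kappa\to0}[\mathcal F_{\mathcal H}]_{17}+8\pi\sigma\,p^{-15/2}+\left(16\pi\sigma+\tfrac{256\pi}3\sigma^2\right)p^{-17/2}+O(p^{-9}\log^Jp). \tag{4.7}$$

The fixed-spin series has a finite limit at these orders, but that limit is not the extremal flux. The error occurs 1.5PN before the first pole appears.

At infinity, the fixed-spin series is uniformly correct through 8.5PN. At $a=1$ it continues as

$$\begin{aligned}\mathcal F_\infty\big|_{a=1}=\lim_{\kappa\to0}\Big\{&[\mathcal F_\infty]_{19}-\tfrac{32}3\sigma p^{-9}\Big[\log\tfrac{2v^3}\kappa+\gamma-\zeta(3)\Big]-\tfrac{2048}3\sigma^2p^{-9}\Big[\log\tfrac{4v^3}\kappa+\gamma\Big]\Big\}\\&-\tfrac{2048\pi}3\sigma^2p^{-19/2}+O(p^{-10}\log^Jp).\end{aligned} \tag{4.8}$$

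We can also read off poles beyond 12PN. Following [1], let $\mathcal A_n$ multiply $v^{2n}$ in $\mathcal F_\infty$, and let $\mathcal B_n$ multiply $v^{2n+3}$ in $\mathcal F_{\mathcal H}$. A term of weight $n_0$ contributes a power $\kappa^{(n_0-N)/3}$ at order $v^N$, so the lowest weights give the strongest poles.

Insert $\psi(1-i\tau)=-\gamma-\sum_{n\ge1}\zeta(n+1)(i\tau)^n$ into (4.5) and (4.6). For every $n\ge1$, as $\kappa\to0$,

$$\begin{aligned}
\mathcal B_{3n+9/2}&\simeq(-1)^{n+1}2^{2n+3}\left[\zeta(2n)-\zeta(2n+2)\right]\sigma\,\kappa^{1-2n},\\
\mathcal A_{3n+8}&\simeq(-1)^n\tfrac{1024}3\,16^n\zeta(2n)\,\sigma^2\kappa^{1-2n},\\
\mathcal A_{3n+9}&\simeq(-1)^n\tfrac{32}3\left\{4^n\left[\zeta(2n+1)-\zeta(2n+3)\right]\sigma+64\cdot16^n\zeta(2n+1)\,\sigma^2\right\}\kappa^{-2n}.
\end{aligned}\tag{4.9}$$

In addition, $\mathcal A_9\simeq-\frac{32}3\sigma(1+64\sigma)\log\kappa$. This divergence occurs two PN orders before the first one reported in [1].

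### D. Comparison with earlier results

Two printed coefficients of [1] test Eq. (3.6) and our normalization. For the dipole at leading order, $\mathcal P\simeq-\frac23\epsilon\mu(\kappa^2+\mu^2)$. The modes $m=\pm1$ carry fractions $(1\pm x)^2/4$ of the Newtonian flux, and $m=0$ carries $\sigma/2$.

First, the term $2\operatorname{Re}X/y^3$ in (3.2) gives

$$\tfrac83ax\left[\log\kappa+\operatorname{Re}\psi(1+ia/\kappa)\right]v^9 .$$

This is the nonpolynomial part of their $\mathcal A_{9/2}^{S1}$.

Second, $\operatorname{Im}(\mathcal P/2\delta)\simeq\frac13(\mu+\epsilon\kappa)(\kappa^2+\mu^2)$ gives the horizon terms $[2\kappa-a^2\kappa\sigma]v^6$. These are the terms of their $\mathcal B_{3/2}$ with an explicit factor of $\kappa$.

Setting $n=1$ in (4.9), we find

$$\mathcal A_{11}\simeq-\frac{8192\pi^2\sigma^2}{9\kappa},\qquad\mathcal B_{15/2}\simeq\frac{16\pi^2(15-\pi^2)\sigma}{45\kappa}.$$

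Each is exactly three times the pole printed in [1]. Both therefore agree if the printed values include the overall prefactor $1/3$ of the flux, which is the reading supported by the two checks above. We have not compared with the repository files of [1] or with numerical data.

## V. Conclusion and Outlook

Equation (4.2) extends the 12PN scalar fluxes for inclined spherical orbits to every spin, including $a=M$, with an error that is uniform in spin. Equations (3.12) and (4.1) give the corresponding construction at any order. The poles in $\kappa$ found in [1] come from expanding polygamma functions in frequency over temperature, and keeping those functions intact removes them.

The corrections are of high PN order and should be numerically small for spherical orbits. They do show that a finite $\kappa\to0$ limit of a PN coefficient need not be the extremal value. Appendix B finds the same effect in the gravitational horizon flux.

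The radial analysis does not depend on the orbit. Eccentric motion excites the scalar monopole at much lower order than inclination does, so it is a natural next application.

## Appendix A: The Monopole and Dipole

Throughout this appendix $m=s=0$, and $O_n$ denotes terms of weight at least $n$.

**The basis.** At the particle, $\varrho$ and $u$ each have weight 2. Equation (3.1) becomes

$$(y^2R')'-\ell(\ell+1)R=-\varrho\left(1+4u+\Lambda_2u^2+8u^3\right)R+O_{10},$$

with $\Lambda_2=22/3$ for $\ell=0$ and $\Lambda_2=38/5$ for $\ell=1$. Iterating from $y^\ell$ and $y^{-\ell-1}$, with the normalization of Sec. III A, gives the series in (4.3) and (4.4). Their relative errors are $O_8$, except for the dipole $U_2$, whose error is $O_{10}$. Their Wronskians give $W$ up to $O_{12}$.

**The dipole.** Here $\mathcal D-1=O_6$ and $A_0=1$. Every subleading coefficient of $\hat g$ and $g_{-\nu-1}$ is $O_6$, and $c_{-2}(\hat g)=O_9$. So $\mathcal D$ changes the leading coefficients of these two functions only by $O_{12}$, and (3.12) gives

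$$X=X_0+\mathcal P(H+\delta H^2)+O_{24},\qquad X_0=c_{-2}(\hat g)+O_{18}. \tag{A1}$$

The regular term $X_0$ affects the thermal terms of the flux only beyond weight 24, so it is left out of (4.4).

The factor $\delta+i\epsilon$ in $\mathcal P$ requires $\delta$ through $\epsilon^4$. Since $\nu_2$ is independent of $a$, we may compute this at $\kappa=0$. At order $\omega^2$, Eqs. (3.9) give

$$A_1=0,\qquad A_2=-\tfrac12B_1,\qquad 6A_2+8B_1+\omega^2=0,\qquad 4B_0+4\omega^2=0.$$

Thus $B_0=-\omega^2$ and $B_1=-\omega^2/5$. The level-0 equation is then $w_0=2\epsilon^2(B_0+B_1)=-\frac{48}5\omega^4$. With $\lambda=2-\frac35\omega^2-\frac6{875}\omega^4$ we obtain

$$3\delta+\delta^2=-\tfrac{38}5\omega^2-\tfrac{8406}{875}\omega^4+O(\omega^6),$$

whose solution is the $\delta$ in (4.4).

To find $Y$ we also need $X_0$ at $\kappa=0$. There the coefficients $f_j$ of $y^{\nu-j}$ in $g_\nu$ obey $j(2\nu+1-j)f_j=\epsilon^2(2f_{j-1}+f_{j-2})$. Hence

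$$f_3=\frac{\epsilon^4(2+3\delta+2\epsilon^2)}{6\delta(1+\delta)(1+2\delta)},\qquad X_0=f_3+\frac{\mathcal P}{2\delta}+O_{18}=\tfrac i3\epsilon^3\left(1+\tfrac{178}{45}\epsilon^2\right)+\tfrac{19}{18}\epsilon^4+O_{18}. \tag{A2}$$

**The monopole.** In the model equation, $c_0(F)=1$ and

$$X_m\equiv c_{-1}(F)=\frac{\epsilon^2}\delta+\frac{\mathcal P}{2\delta}e^{2\delta H}=i\epsilon(1+\kappa)+\kappa\delta-2(\epsilon^2-i\epsilon\delta)(H-1)+O_{12}.$$

Equation (3.4) also gives

$$c_0(\Delta F')=2\epsilon^2-X_m+O_9,\qquad c_{-1}(\Delta F')=\epsilon^2(1+2X_m)+O_{12}.$$

Applying (3.11), we find

$$\begin{aligned}X&=X_m+\tfrac13(\epsilon^2+X_m^2)+O_{12}\\&=i\epsilon(1+\kappa)-\tfrac{11}6\kappa\epsilon^2-\left(2\epsilon^2+\tfrac{11}3i\epsilon^3\right)(H-1)+O_{12}.\end{aligned} \tag{A3}$$

The thermal terms of weight 12 follow from (3.13). The logarithms in the basis give $N_{11}=-\frac{11}6\epsilon^2$ and $N_{12}=-\epsilon^2$, up to $O_{12}$. To find $N_{21}$ we use the first iterate

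$$U_1=1-\omega^2\left[\tfrac16y^2+2y+\tfrac{22}3\log y-\frac{8\log y}{y}+\frac2{y^2}\right].$$

Multiplying by the potential gives a $1/y$ source $8\omega^2-16\omega^4$, in which the logarithms cancel. Thus $N_{21}=2\epsilon^2-\epsilon^4+O_{18}$, and

$$dX/dH=-\epsilon^2\left(2-\epsilon^2+\tfrac{11}3X+X^2\right)+O_{15}.$$

Integrating from $H=1$, with the initial value from (A3), gives the $X$ in (4.3). Its omitted thermal terms are $O_{15}$.

**The coefficient $Y$.** By Sec. III B, $Y$ depends on $\kappa$ only through $\kappa^2\omega^2=O_{12}$, so we may set $\kappa=0$. Equation (3.1) is then invariant under the Couch–Torrence inversion [16], $R(y)\to y^{-1}R(2/y)$.

This map sends $R^{\rm in}$ to $R^{\rm up}$ and reverses the sign of $\mathsf N$. It acts on the basis as

$$U_1\to2^\ell e^{-\mathsf N\log2}U_2,\qquad U_2\to2^{-\ell-1}e^{-\mathsf N\log2}U_1.$$

By (3.12), $Y$ is therefore $2^{-2\ell-1}X$ with $H$ replaced by $H-\log2=H_\infty$. Equations (A1)–(A3) give the stated values, with relative error $O_9$.

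**Accuracy.** The table in Sec. III D shows which relative weights are needed. At infinity they run through 6. At the horizon they run through 7 for $(0,2)$, through 9 for $(1,1)$, and through 1 for $(1,3)$.

The errors above and in (2.3) all lie beyond these weights. For the dipole horizon flux, note that $U_1$ and $Y$ enter through $YU_1/U_2=O_3$.

## Appendix B: The Gravitational Fluxes

Now take $s=-2$ and $\kappa>0$. We measure fluxes in units of $\frac{32}5m_2^2p^{-5}$, where $m_2$ is the orbiting mass. The mode fluxes are $|Z^\infty|^2/4\pi\omega^2$ and $\alpha|Z^{\mathcal H}|^2/4\pi\omega^2$, with [17]

$$\alpha=\frac{256\,\omega^3K(K^2+\kappa^2)(K^2+4\kappa^2)}{|C|^2},\qquad K=\mu+\epsilon\kappa .$$

The Teukolsky–Starobinsky constant $|C|^2$ is analytic and nonzero at small $\omega$.

Each amplitude $Z$ is the transmitted amplitude of one homogeneous solution, times a source integral of the other, divided by their Wronskian. The source integral averages $R$, $yR'$ and $y^2R''$ with regular bounded coefficients. At Newtonian order its angular dependence is the scalar harmonic $Y_{\ell m}$ [5].

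**Infinity.** Thermal terms enter through $XU_2/U_1$ and $XY$. For $m=0$ their weight is at least $(6\ell+6)+(4\ell+2)\ge28$, and the modes with $m\ne0$ are regular. The 12PN fluxes at infinity of [2,3] are therefore uniformly valid as they stand.

**Horizon.** At $y=\kappa$, the operator $\mathcal D$ multiplies $F$ by the analytic factor $A(\kappa)-i(\eta\kappa+\mu)B(\kappa)=1+O(\omega)$. The horizon amplitude of $F$ is read from (3.5). Its factor $|\Gamma(3-i\epsilon-i\tau)|^{-2}$ cancels the two quadratic factors in $\alpha$.

The flux is then a regular function times

$$\Theta=K(2\kappa)^{2\nu}\frac{|\Gamma(\nu+1-i\tau)|^2}{|\Gamma(1-i\epsilon-i\tau)|^2}=\frac\kappa\pi\sinh\pi(\epsilon+\tau)\,(2\kappa)^{2\nu}|\Gamma(\nu+1-i\tau)|^2,$$

up to relative corrections containing $\mathcal P$. Since $|\Gamma(1-i\tau)|^2=\pi\tau/\sinh\pi\tau$, this is again a series in thermal functions, and it is regular for $m\ne0$. For $\ell=2$ and $m=0$,

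$$\Theta=16\epsilon(\kappa^2+\epsilon^2)(4\kappa^2+\epsilon^2)\left[1+\kappa+\pi\epsilon\mathscr L\right]+O_{21},\qquad \mathscr L=\coth\pi\tau-\frac1{\pi\tau}.$$

Spin enters the regular factor only at relative order $v^2$, through $a/y$, $\kappa/y$, $\mu/y$ and higher-order terms. Its first two orders are therefore fixed by the Schwarzschild horizon flux, $v^8[1+O(v^2)]$ [18]. Rotating the orbital plane puts a fraction $|d^2_{02}|^2=\frac38\sigma^2$ of this flux into the modes $m=0$, $k=\pm2$.

The leading thermal term thus has weight 23, and there is none of weight 24. Other values of $k$ are suppressed by at least $v^2$, and higher $\ell$ by weight 10. With $\epsilon=4\Omega_\theta$, Eq. (4.1) gives

$$\begin{aligned}\mathcal F^{\rm GW}_{\mathcal H}=[\mathcal F^{\rm GW}_{\mathcal H}]_{24}+\tfrac3{64}\sigma^2v^8\Big\{&\pi\epsilon(\kappa^2+\epsilon^2)(4\kappa^2+\epsilon^2)\,\mathscr L-\tfrac{4\pi^2}3\kappa^3\epsilon^2\\&-\left(\tfrac{5\pi^2}3-\tfrac{4\pi^4}{45}\right)\kappa\epsilon^4\Big\}+O(v^{25}\log^Jv),\end{aligned} \tag{B1}$$

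uniformly as $\kappa\to0$. The fixed-spin 12PN horizon flux has no pole in $\kappa$, yet its extremal limit misses the term $48\pi(1-x^2)^2p^{-23/2}$.
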